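\documentclass[reqno]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the Optimal Stability Range for Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a commutative local ring $R$ with infinite residue field in which $2$ is a unit, we find the optimal range of integral homological stability for $O_{n,n}(R)$ and describe the first obstruction by Milnor $K$-theory modulo $2$. With $\Z[1/2]$-coefficients, we raise the slope of stability from $1$ to $5/3$.
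\end{abstract}

\maketitle

\section{Introduction}

This paper sharpens the homological stability theorem of Schlichting and Sood \cite{SS} for split orthogonal groups in two ways. With integer coefficients, we gain one degree of injectivity and show that nothing more can be gained in general. With $2$ inverted in the coefficients, we enlarge the range by a factor of $5/3$. We also show that the range obtained in \cite{SS} for the special orthogonal, elementary orthogonal and spin groups is already optimal.
\vspace{1ex}

Throughout, $R$ is a commutative local ring whose residue field is infinite and in which $2$ is a unit. We write $\HH$ for the hyperbolic plane over $R$ and $O_{n,n}(R)$ for the isometry group of $\HH^n$. Adding a hyperbolic plane embeds $O_{n,n}(R)$ in $O_{n+1,n+1}(R)$. The Milnor $K$-theory $K^M_*(R)$ is the tensor algebra of $R^*$ modulo the relations $a\otimes(1-a)$ for $a,1-a\in R^*$.

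Stability for these groups goes back to Vogtmann \cite{Vog} and Charney \cite{Cha}. For local rings with infinite residue field, Mirzaii \cite{Mir} proved that the stabilisation map on $H_k$ is bijective for $k\leq n-2$. Schlichting and Sood \cite{SS} proved that it is bijective for $k\leq n-1$ and surjective for $k\leq n$, which matches the range known for fields by work of Essert \cite{Ess} and Sprehn--Wahl \cite{SW}. To our knowledge this is the best range so far, even for general infinite fields and rational coefficients. More is known in special cases. Over a quadratically closed field, Cathelineau \cite{Cat}, extending work of Sah \cite{Sah}, proved stability with slope $2$. For symplectic groups, Schlichting \cite{Sch22} proved slope $2$ over all local rings with infinite residue field.

Our first result is the orthogonal counterpart of the theorem of Nesterenko and Suslin \cite{NS} on $GL_n$.

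\begin{theorem}\label{thm:A}
For all $n\geq 0$, the stabilisation map
\[
H_k(O_{n,n}(R),\Z)\longrightarrow H_k(O_{n+1,n+1}(R),\Z)
\]
is an isomorphism for $k\leq n$. For $k=n+1$, its cokernel is isomorphic to
\[
K^M_{n+1}(R)/2\ \oplus\ C_n(R),
\]
where $C_n(R)$ is a quotient of $K^M_n(R)/2$. If $R$ is a field, then $C_n(R)\cong K_n^M(R)/2$.
\end{theorem}

The range is thus optimal whenever $K^M_{n+1}(R)/2\neq0$, which holds for all $n$ if the residue field is formally real. The extra degree is special to the full orthogonal group, as our second result shows.

\begin{theorem}\label{thm:SO}
For $n\geq1$, the kernel of
\[
H_n(SO_{n,n}(R),\Z[1/2])\longrightarrow H_n(SO_{n+1,n+1}(R),\Z[1/2])
\]
is isomorphic to $K^M_n(R)[1/2]$. If this group is non-zero and $n\geq2$, then stabilisation fails to be injective on the $n$-th integral homology of each of $SO_{n,n}(R)$, $EO_{n,n}(R)$ and $\Spin_{n,n}(R)$.
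\end{theorem}

For quadratically closed fields, this obstruction was found by Cathelineau \cite{Cat}.

The obstruction in Theorem \ref{thm:A} is killed by $2$. Our third result says that, away from $2$, stability continues much further.

\begin{theorem}\label{thm:B}
For all $n\geq0$, the stabilisation map
\[
H_k(O_{n,n}(R),\Z[1/2])\longrightarrow H_k(O_{n+1,n+1}(R),\Z[1/2])
\]
is an isomorphism for $k\leq 5n/3$ and is surjective for $k\leq 5n/3+1$.
\end{theorem}

The slope cannot exceed $2$ in general, and we expect $2$ to be the true value. We do not prove this. Theorem \ref{thm:slope} reduces it to the vanishing of one relative homology group in each even rank, and we verify that vanishing in ranks $2$ and $4$.

The proofs use a complex of \emph{pairs} of isotropic flags, one in a quadratic space $V$ and one in $V\perp\langle-1\rangle$. It is acyclic in degrees below the rank of $V$, which is twice as far as the complex of \cite{SS}, and only split orthogonal groups appear in its stabilisers. The idea of doubling connectivity by using two buildings is taken from the work of Galatius, Kupers and Randal-Williams on general linear groups \cite{GKRW}. We remove unipotent subgroups by the localisation method of \cite{NS,Sch17,SS}. Proving that differentials vanish by multiplying with cycles of small rank is also an idea from \cite{NS}, used again in \cite{SS}.

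\section{The complex of transverse pairs of flags}\label{sec:complex}

\subsection{The chain complex}

A \emph{space} is a free $R$-module of finite rank with a non-degenerate symmetric bilinear form, and the \emph{norm} of a vector $v$ is $\langle v,v\rangle$. A \emph{subspace} is a direct summand. It is \emph{isotropic} if the form vanishes on it. We write $U^\vee$ for the dual of $U$, and a bar for reduction to the residue field. By Witt cancellation \cite[Chapter I, Theorem 4.4]{MH}, the group $O(V)$ is transitive on the vectors of norm $1$ and on the isotropic subspaces of a given rank.

Put
\[
V_{2m}=\HH^m,\qquad V_{2m+1}=\HH^m\perp\langle1\rangle,\qquad G_N=O(V_N).
\]
Since $\HH\cong\langle1\rangle\perp\langle-1\rangle$, we have $G_0\subset G_1\subset G_2\subset\cdots$, with $G_{2n}=O_{n,n}(R)$. If $U\subset V_N$ is isotropic of rank $j$, then $U^\perp/U\cong V_{N-2j}$. The subgroup $G_{N-1}\subset G_N$ is the stabiliser of a vector of norm $(-1)^{N-1}$. For even $N$, write $V_N=L\oplus L^\vee$ with $L$ and $L^\vee$ isotropic. Conjugation by the similitude $1\oplus(-1)$ is the identity on $GL(L)$ and carries $G_{N-1}$ to the stabiliser of a vector of norm $1$. When studying a single pair $(G_N,G_{N-1})$, we may therefore assume that $G_{N-1}$ is the stabiliser of a vector of norm $1$.

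A complex is \emph{acyclic below $r$} if its homology vanishes in degrees less than $r$. For a non-negatively graded complex $X$ of $G$-modules, $C_*(G;X)$ denotes the bar complex. If $X$ is acyclic below $r$, then so is $C_*(G;X)$, and its $r$-th homology is $H_r(X)_G$. We write $C_*(G,G')$ for the complex computing relative group homology. The \emph{flag complex} of a poset is its augmented chain complex, graded so that a chain of $d$ elements has degree $d$.

\begin{definition}
A \emph{test subspace} of a space $W$ is a subspace $E=E_0\perp Re$, where $E_0$ is isotropic and $e$ has unit norm. An isotropic subspace $U\subset W$ is \emph{in general position} with respect to $E$ if the pairings of $\bar U$ with $\bar E_0$ and with $\bar E$ both have maximal rank. In other words, $U\to E_0^\vee$ is split injective if $\rk U\leq\rk E_0$, and $U\to E^\vee$ is surjective otherwise.
\end{definition}

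For a space $V$, put $V^+=V\perp R\nu$ with $\langle\nu,\nu\rangle=-1$, and let $\lambda:V^+\to R$ be the coefficient of $\nu$. We let $O(V)$ act on $V^+$ fixing $\nu$. The maximal isotropic subspaces of $V_N$ and $V_N^+$ have ranks $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$, respectively.

\begin{definition}
An isotropic subspace $B\subset V^+$ is \emph{affine} if $\lambda(B)=R$. An affine subspace $B$ and an isotropic subspace $U\subset V$ are \emph{transverse} if either
\begin{itemize}
\item $\rk B\leq\rk U$ and $B\to U^\vee$ is split injective, or
\item $\rk B>\rk U$ and the map $B\to U^\vee\oplus R$ given by the form and by $\lambda$ is surjective.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:symmetry}
These are general position conditions on either variable. A non-zero isotropic $B$ is affine if and only if it is in general position with respect to $R\nu$. It is then transverse to $U$ if and only if it is in general position with respect to $U\perp R\nu$. On the other hand, the projection of $B$ to $V$ is the test subspace $\hat B=(B\cap V)\perp Rv$, where $v+\nu\in B$. By duality, $U$ is transverse to $B$ if and only if it is in general position with respect to $\hat B$.
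\end{remark}

Let $S(V)$ be the flag complex of the non-zero isotropic subspaces of $V$, and let $T(V)$ be the flag complex of the affine subspaces of $V^+$. Our complex is the subcomplex
\[
X(V)\subset S(V)\otimes T(V)
\]
spanned by those pairs of flags $(\bU,\bB)$ for which every member of $\bU$ is transverse to every member of $\bB$. It is functorial for isometric embeddings. Let $F_jX(V)$ be spanned by the pairs in which all members of $\bU$ have rank at most $j$, and let $\gr_j=F_j/F_{j-1}$. Thus $F_0X(V)=T(V)$. We put
\[
K(V)=C_*(O(V);X(V)),\qquad Y(V)=F_0K(V)=C_*(O(V);T(V)).
\]

\subsection{Proof of acyclicity}

\begin{lemma}\label{lem:link}
Let $U_1\subset W$ be in general position with respect to the test subspace $E$, and let $U\supset U_1$ be isotropic. If $\rk U_1>\rk E_0$, then $U$ is in general position with respect to $E$. Otherwise, $E\cap U_1^\perp$ maps isomorphically onto a test subspace $E'$ of $U_1^\perp/U_1$, and $U$ is in general position with respect to $E$ if and only if $U/U_1$ is in general position with respect to $E'$.
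\end{lemma}

\begin{proof}
The first case is clear. In the second case, $E_0\to U_1^\vee$ is surjective. Changing $e$ by an element of $E_0$, we may assume that $e\perp U_1$, so that $E\cap U_1^\perp=(E_0\cap U_1^\perp)\perp Re$. A vector of $\bar E\cap\bar U_1$ has norm zero, so it lies in $\bar E_0$. It is then orthogonal to $\bar E_0$, and hence zero because $\bar U_1\to\bar E_0^\vee$ is injective. This gives $E'$. Finally, the ranks of the pairings of $\bar U$ with $\bar E_0$ and $\bar E$ exceed those of the pairings of $\bar U/\bar U_1$ with $\bar E'_0$ and $\bar E'$ by exactly $\rk U_1$.
\end{proof}

The next result is a general position version of the sphericity of isotropic buildings; compare \cite{Vog}.

\begin{proposition}\label{prop:gp}
Let $W$ be a space containing an isotropic subspace of rank $r$, and fix finitely many test subspaces of $W$. Let $\mathcal P$ be the poset of non-zero isotropic subspaces of rank at most $r$ which are in general position with respect to all of them. Then the flag complex of $\mathcal P$ is acyclic below $r$. If $r\geq1$, then $\mathcal P$ has a member of rank $r$.
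\end{proposition}

\begin{proof}
We may assume $r\geq1$. An isotropic line is in general position with respect to $E$ when its reduction is not orthogonal to $\bar E_0$, or to $\bar E$ if $E_0=0$. If $W$ has rank $2$, then $E_0=0$ and both isotropic lines qualify. If $W$ has rank at least $3$, the isotropic lines of $\bar W$ are the rational points of an irreducible quadric which lies in no hyperplane. This quadric has a rational parametrisation defined over $R$. As the residue field is infinite, any finite number of non-empty open conditions on it can be met by the reduction of an isotropic line of $W$. In both cases $\mathcal P$ contains a line. By Lemma \ref{lem:link} and induction, it has a member of rank $r$.

Let $U\in\mathcal P$ have rank at least $2$. We claim that the conditions
\begin{equation}\label{eq:cone}
\bar\ell\not\perp\bar U,\qquad U\cap\ell^\perp\in\mathcal P,\qquad (U\cap\ell^\perp)+\ell\in\mathcal P
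\end{equation}
on an isotropic line $\ell$ define a non-empty open subset of the quadric. They are open, so we may work over the residue field with a single test subspace $E$. There is a hyperplane $U_1\subset U$ in general position. Indeed, if $\rk U\leq\rk E_0$, any hyperplane will do. If $\rk U=\rk E_0+1$, take one not containing the kernel of $U\to E_0^\vee$. If $\rk U$ is larger, take one which surjects onto $E^\vee$. By Lemma \ref{lem:link} and the first paragraph, there is an isotropic line in $U_1^\perp/U_1$ which is not orthogonal to $U/U_1$ and whose preimage is in general position. Any lift $\ell$ of this line satisfies (\ref{eq:cone}).

We now use induction on $r$. Let $S$ be the flag complex of $\mathcal P$, and let $S'$ be the subcomplex of flags which contain no line. The quotient $S/S'$ is the sum, over the lines $\ell\in\mathcal P$, of the flag complexes of $\mathcal P_{>\ell}$ shifted by one degree. By Lemma \ref{lem:link} and induction, it is acyclic below $r$. Hence a cycle of $S$ of degree less than $r$ is homologous to a cycle $z$ of $S'$. Choose a line $\ell\in\mathcal P$ satisfying (\ref{eq:cone}) for the finitely many subspaces $U$ occurring in $z$. The inclusions
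\[
U\ \supset\ U\cap\ell^\perp\ \subset\ (U\cap\ell^\perp)+\ell\ \supset\ \ell
\]
contract the poset of these subspaces inside $\mathcal P$. So $z$ is a boundary.
\end{proof}

\begin{theorem}\label{thm:acyclic}
For $0\leq j\leq\lfloor N/2\rfloor$, the complexes $F_jX(V_N)$ and $\gr_jX(V_N)$ are acyclic below $j+\lceil N/2\rceil$. In particular, $Y(V_N)$ is acyclic below $\lceil N/2\rceil$ and $K(V_N)$ is acyclic below $N$.
\end{theorem}

\begin{proof}
It suffices to treat $F_jX$. Put $r=\lceil N/2\rceil$. For a flag $\bU$, let $T_\bU\subset T(V_N)$ be spanned by the flags transverse to $\bU$. This complex lies in degrees at most $r$, and it is acyclic below $r$ by Remark \ref{rem:symmetry} and Proposition \ref{prop:gp}. Filtering by the length of $\bU$, we see that the subcomplex $\bigoplus_\bU\bU\otimes H_r(T_\bU)$ of $F_jX$ has the same homology as $F_jX$. So it is enough to bound a cycle
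\[
z=\sum\bU\otimes\alpha_\bU,
\]
where the flags $\bU$ have length less than $j$ and each $\alpha_\bU$ is a cycle of $T_\bU$.

Let $\mathcal B$ be the finite set of affine subspaces occurring in $z$. For any flag $\bU$ of subspaces of rank at most $j$, let $\mathcal B_\bU\subset\mathcal B$ consist of the members transverse to $\bU$. Let $S_\bU$ be the flag complex of the non-zero isotropic subspaces of rank at most $j$ which are transverse to all of $\mathcal B_\bU$. Then $\bU\in S_\bU$, and $S_{\bU'}\subset S_\bU$ for every subflag $\bU'$ of $\bU$. Each $S_\bU$ is acyclic below $j$, by Proposition \ref{prop:gp}. By induction on the length, we can therefore choose $h(\bU)\in S_\bU$ with $dh(\bU)=\bU-h(d\bU)$ for all $\bU$ of length less than $j$. The chain $\sum h(\bU)\otimes\alpha_\bU$ lies in $F_jX$, and its boundary is $z$.
\end{proof}

\section{Analysis of stabilisers}\label{sec:stabilisers}

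\subsection{Removing unipotent subgroups}

Let $I\subset V$ be isotropic. Write $P_I\subset O(V)$ for its stabiliser and $N_I$ for the kernel of the surjection $P_I\to GL(I)\times O(I^\perp/I)$. Choose a decomposition $V=(I\oplus I')\perp W$ with $I'$ isotropic. The elements of $N_I$ correspond to pairs of a linear map $\phi:I'\to W$ and a skew-symmetric map $\omega:I'\to I$. Such an element fixes $I$ and acts by
\begin{equation}\label{eq:unipotent}
w\mapsto w-\phi^*w,\qquad \xi\mapsto\xi+\phi\xi+\omega\xi-\tfrac12\phi^*\phi\xi\qquad(w\in W,\ \xi\in I'),
\end{equation}
where $\phi^*:W\to I$ is the adjoint. Thus $N_I$ is a central extension of $\Hom(I',W)$ by the module of skew-symmetric maps. For $t\in R^*$, let $\chi(t)$ act by $t$ on $I$, by $t^{-1}$ on $I'$ and trivially on $W$. We call $\chi$ a \emph{scaling of $I$}. Conjugation by $\chi(t)$ multiplies $\phi$ by $t$ and $\omega$ by $t^2$.

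We use the following result \cite[Proposition D.4]{Sch21}, in the form recalled in \cite[Section 3.2]{SS}.

\begin{proposition}\label{prop:kill}
For every $q\geq1$ there is an element $s\in\Z[R^*]$ of augmentation $1$ with the following property. Let $1\to M_2\to M\to M_1\to1$ be a central extension with an action of $R^*$, where $M_i$ is an $R$-module on which $t\in R^*$ acts as multiplication by $t^i$. Then $s^{-1}H_p(M,\Z)=0$ for $1\leq p\leq q$.
\end{proposition}

\begin{lemma}\label{lem:NS}
Let $\Gamma\subset P_I$ be a subgroup containing a scaling of $I$, and let $\mathcal N\subset N_I$ be a normal subgroup of $\Gamma$. Then $\Gamma\to\Gamma/\mathcal N$ is an isomorphism on homology, with coefficients in any module on which $\Gamma\cap N_I$ and the scaling act trivially.
\end{lemma}

\begin{proof}
Each $x\in R$ is a difference of squares of units, namely of $(t+x/t)/2$ and $(t-x/t)/2$ for a suitable unit $t$. So if a subgroup of $N_I$ is normalised by the scaling, then its image in $\Hom(I',W)$ and its intersection with the skew-symmetric maps are $R$-modules. Hence Proposition \ref{prop:kill} applies to $M=\Gamma\cap N_I$ and to $M=(\Gamma\cap N_I)/\mathcal N$.

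Let $\mathcal M$ be the coefficient module. The scaling is central in $\Gamma_0=\Gamma/(\Gamma\cap N_I)$, so it acts trivially on $H_p(\Gamma_0,H_q(M,\mathcal M))$. For $q\geq1$, this group therefore equals its localisation $H_p(\Gamma_0,s^{-1}H_q(M,\mathcal M))$, which is zero. By the Hochschild--Serre spectral sequence, both $\Gamma$ and $\Gamma/\mathcal N$ have the homology of $\Gamma_0$.
\end{proof}

\subsection{Computation of $Y(V)$}

Let $U$ be a free module. A \emph{marked subspace} of $U^\vee$ is a subspace $A\subset U^\vee$ together with a surjective linear form $\mu:A\to R$. Marked subspaces are ordered by inclusion and restriction, and we write $A(U)$ for their flag complex.

\begin{proposition}\label{prop:collapse}
For $N,m\geq1$, there are quasi-isomorphisms
\[
C_*(G_N,G_{N-1})\simeq Y(V_N),\qquad C_*(GL_m,GL_{m-1})\simeq C_*(GL_m;A(R^m)).
\]
They are compatible with the maps from $C_*(G_N)$ and $C_*(GL_m)$ given by the empty flag.
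\end{proposition}

\begin{proof}
Put $V=V_N$. The affine lines are the lines $R(v+\nu)$ with $v$ in the set $Q(V)$ of vectors of norm $1$. Together with the empty flag, they span a subcomplex $T^1=(\Z[Q(V)]\to\Z)$ of $T(V)$. By Shapiro's Lemma, $C_*(G_N;T^1)\simeq C_*(G_N,G_{N-1})$.

The quotient $T(V)/T^1$ is the cone of the map which deletes the line from those flags that contain one. We show that this map is an isomorphism on $H_*(G_N,-)$ in each degree. Let $\bB$ be a flag whose smallest member $B$ has rank at least $2$, and put $I=B\cap V$. Choose $v+\nu\in B$. Let $\Gamma$ be the stabiliser of $\bB$, and let $\Gamma'\subset\Gamma$ be the subgroup fixing $v$. The members of $\bB$ lie between $I$ and $I^\perp\subset V^+$, so $N_I\subset\Gamma$. By (\ref{eq:unipotent}), $N_I$ is transitive on $v+I$, that is, on the affine lines of $B$. So deleting the line is a bijection on orbits, and $\Gamma=N_I\Gamma'$. Choosing $I'\perp v$ gives a scaling of $I$ inside $\Gamma'$. By Lemma \ref{lem:NS}, both $\Gamma$ and $\Gamma'$ have the homology of their common image in $P_I/N_I$. This proves the first statement.

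For the second, put $U=R^m$ and regard $GL(U)$ as a subgroup of $O(U\oplus U^\vee)$. The same argument applies with $I=\ker\mu$, where $(A,\mu)$ is the smallest member of the flag, and with $GL(U)\cap N_I=\Hom(U^\vee/I,I)$ in place of $N_I$. The marked lines are the unimodular vectors $\xi\in U^\vee$. The stabiliser of $\xi$ has the homology of $GL_{m-1}$, by Lemma \ref{lem:NS} with $I=\ker\xi$.
\end{proof}

\subsection{Computation of the graded pieces}

Let $V=V_N$, let $U\subset V$ be isotropic of rank $j\geq1$, and put $W=U^\perp/U$. Let $B$ be an affine subspace transverse to $U$.
\begin{itemize}
\item If $\rk B\leq j$, let $B_U$ be the image of $B$ in $U^\vee$, marked by $\lambda$. Whether $B$ is transverse to a subspace $U'\subset U$ depends only on $B_U$. The same conditions define transversality of $U'$ with any marked subspace.
\item If $\rk B>j$, let $B^U$ be the image of $B\cap U^\perp$ in $W^+$. It is affine of rank $\rk B-j$. In this case $B$ is transverse to every subspace of $U$.
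\end{itemize}
Let $Z(U)$ be the complex whose basis consists of the transverse pairs of a flag of non-zero subspaces ending with $U$ and a flag of marked subspaces of $U^\vee$. The differential does not delete $U$. Put
\[
D_j=C_*(GL(U);Z(U)),\qquad D_0=\Z.
\]
Let $X_U\subset\gr_jX(V)$ be the summand in which $\bU$ ends with $U$. Replacing each member $B$ of $\bB$ by $B_U$ or $B^U$ defines a chain map
\[
\pi:X_U\longrightarrow Z(U)\otimes T(W),
\]
which is equivariant along $P_U\to GL(U)\times O(W)$.

We need a variant for a maximal isotropic subspace $L\subset V$. Let $X_L(V)\subset X(V)$ be spanned by the pairs with $\bU$ contained in $L$ and $\bB$ transverse to $L$. Put $T_L(V)=F_0X_L(V)$ and
\[
K_L(V)=C_*(P_L;X_L(V)),\qquad Y_L(V)=C_*(P_L;T_L(V)).
\]

\begin{proposition}\label{prop:graded}
Let $U\subset L$. The map $\pi$ induces quasi-isomorphisms
\begin{enumerate}
\item $\gr_jK(V)\simeq D_j\otimes Y(W)$;
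\item $\gr_jK_L(V)\simeq D_j\otimes Y_{L/U}(W)$, compatibly with (1);
\item $Y_L(V)\simeq C_*(GL(L);A(L))\otimes Y(L^\perp/L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\pi$ is surjective on basis elements and that its fibres are the $N_U$-orbits. Write $V=(U\oplus U^\vee)\perp W$. Fix a basis element of the target. Let its largest marked subspace have rank $p\geq0$ and form $\mu$, and let its largest affine subspace in $W^+$ have rank $r\geq0$. Put $s=p$ if $r=0$, and $s=j$ otherwise. Choose a basis $\xi_1,\dots,\xi_j$ of $U^\vee$ adapted to the marked flag, and vectors $w_1,\dots,w_r\in W^+$ adapted to the affine flag. Put $t_i=\mu(\xi_i)$ for $i\leq p$, and $t_i=0$ for $i>p$.

The flags $\bB$ in the fibre are exactly those spanned by the appropriate initial segments of a sequence
\[
b_i=x_i+\xi_i+y_i+t_i\nu\quad(1\leq i\leq s),\qquad c_l=z_l+w_l\quad(1\leq l\leq r)
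\]
on whose span the form vanishes, with $x_i,z_l\in U$ and $y_i\in W$. Here, if $r>0$, we find $b_{p+1},\dots,b_j$ in the smallest member of $\bB$ of rank greater than $j$, since that member surjects onto $U^\vee\oplus R$. The equations $\langle b_i,c_l\rangle=0$ determine the $z_l$ uniquely, and $\langle c_l,c_{l'}\rangle=0$ holds automatically. So only the $b_i$ matter.

A solution is given by $y_i=0$ and $x_i=\frac12t_ix$, where $x\in U$ satisfies $\langle x,\xi_l\rangle=t_l$ for all $l$. By (\ref{eq:unipotent}), any solution can be moved by $N_U$ to one with all $y_i=0$. For two such solutions, the matrix $\langle x_i-x_i',\xi_l\rangle$ with $i,l\leq s$ is skew-symmetric. Hence $\xi_i\mapsto x_i-x_i'$ extends to a skew-symmetric map $\omega$, and the corresponding element of $N_U$ carries one solution to the other. This proves the claim on fibres.

Next, let $\Gamma\subset P_U$ be the stabiliser of a basis element $(\bU,\bB)$ of $X_U$. We show that $\Gamma\to\Gamma/(\Gamma\cap N_U)$ is an isomorphism on homology. Let $B$ be the largest member of $\bB$ of rank at most $j$, or $B=0$ if there is none. Put $I=U\cap B^\perp$, so that $\Gamma\subset P_I$. By Lemma \ref{lem:NS}, it suffices to check that $\Gamma\cap N_U\subset N_I$ and that $\Gamma$ contains a scaling of $I$.

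An element $g\in\Gamma\cap N_U$ fixes $B$ pointwise, because $B$ embeds in $U^\vee$. For $y\in U^\perp\subset V^+$, the vector $gy-y$ therefore lies in $U\cap B^\perp=I$. As $I^\perp=B\oplus U^\perp$ in $V^+$, it follows that $g\in N_I$.

To find the scaling, note that by transversality the members of $\bU$ of rank at most $\rk B$ are split embedded in $B^\vee$, while those of rank at least $\rk B$ surject onto $B^\vee$. So there is a subspace $J\subset U$ which maps isomorphically onto $B^\vee$, contains the former members and is contained in the latter. We have $U=J\oplus I$. We choose an isotropic $I'\subset V$, dual to $I$ and orthogonal to $J$ and $B$, as follows.
\begin{itemize}
\item If $\bB$ has a member of rank greater than $j$, let $B'$ be the smallest one. Take $I'\subset B'\cap V$ to be a lift of the annihilator of $J$ in $U^\vee$.
\item Otherwise, take any isotropic subspace of $V$ dual to $I$ and orthogonal to $J$, and correct its vectors by elements of $J$ to make them orthogonal to $B$.
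\end{itemize}
The resulting scaling fixes $J$ and $B$ pointwise, and it preserves every isotropic subspace containing $I$ or $I'$. Each remaining member of $\bU$ is the sum of $J$ and a subspace of $I$. So the scaling lies in $\Gamma$.

By Shapiro's Lemma, $\gr_jK(V)\simeq C_*(P_U;X_U)$. Applying Shapiro's Lemma again to each orbit of basis elements, the two facts just proved give (1).

The group $N_U$ and the scaling above preserve $L$, so the same facts hold for $P_U\cap P_L$. By Lemma \ref{lem:link} applied to $\hat B$, an affine subspace $B$ transverse to $U$ is transverse to $L$ if and only if $\rk B\leq j$ or $B^U$ is transverse to $L/U$. This gives (2). For (3), which is trivial if $L=0$, take $U=L$ and restrict to the pairs with $\bU=(L)$.
\end{proof}

\begin{corollary}\label{cor:Dj}
The complex $D_j$ is acyclic below $2j$.
\end{corollary}

\begin{proof}
Since $Y(V_0)=\Z$, we have $D_j\simeq\gr_jK(V_{2j})$. Now apply Theorem \ref{thm:acyclic}.
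\end{proof}

\begin{remark}\label{rem:twisted}
Propositions \ref{prop:collapse} and \ref{prop:graded} remain true with coefficients in $\Z[1/2]$, and also with these coefficients twisted by the determinant of the orthogonal groups. Indeed, the determinant on $P_U$ is inflated from $O(U^\perp/U)$, and Lemma \ref{lem:NS} allows such coefficients.
\end{remark}

\section{Homological stability for $O_{n,n}$}\label{sec:integral}

In this section homology has integer coefficients. We recall the theorem of Nesterenko and Suslin \cite[Theorems 2.7 and 3.25]{NS}. The complex $C_*(GL_m,GL_{m-1})$ is acyclic below $m$, and
\[
H_m(GL_m)/H_m(GL_{m-1})\cong H_m(GL_m,GL_{m-1})\cong K^M_m(R).
\]
Here the symbol $\{a_1,\dots,a_m\}$ corresponds to the product $[a_1]\times\dots\times[a_m]$ of classes in $H_1(GL_1)$.

\subsection{The first relative homology group}

Let $r=\lceil N/2\rceil$, and let $L\subset V_N$ be a maximal isotropic subspace. By Proposition \ref{prop:gp}, both $T(V_N)$ and $T_L(V_N)$ are acyclic below $r$. Put
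\[
M_N=H_r(Y(V_N))=H_r(T(V_N))_{G_N},\qquad M_N'=H_r(Y_L(V_N))=H_r(T_L(V_N))_{P_L}.
\]
For $N\geq1$, Proposition \ref{prop:collapse} shows that $H_d(G_N,G_{N-1})$ vanishes for $d<r$ and equals $M_N$ for $d=r$.

\begin{lemma}\label{lem:onto}
We have $M'_{2m}\cong K^M_m(R)$ and $M'_{2m+1}\cong K^M_m(R)/2$. The maps $M_N'\to M_N$ and $H_r(G_N)\to M_N$ are surjective.
\end{lemma}

\begin{proof}
Let $m=\lfloor N/2\rfloor$. By Propositions \ref{prop:graded}(3) and \ref{prop:collapse},
\[
Y_L(V_N)\simeq C_*(GL_m,GL_{m-1})\otimes Y(V_{N-2m}),
\]
where the first factor is $\Z$ if $m=0$. We have $Y(V_0)=\Z$ and $Y(V_1)\simeq C_*(\{\pm1\},1)$. The K\"unneth formula gives the stated isomorphisms. It also shows that $M_N'$ is generated by the images of absolute classes of the subgroup $GL_m\times G_{N-2m}\subset P_L$. These are the classes in $H_m(GL_m)$ for even $N$, and their products with the generator of $H_1(G_1)$ for odd $N$.

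It remains to see that $M_N'\to M_N$ is surjective. A cycle of $T(V_N)$ involves finitely many affine subspaces. By Proposition \ref{prop:gp}, some maximal isotropic subspace is transverse to all of them. So the cycle has a $G_N$-translate in $T_L(V_N)$.
\end{proof}

\begin{proposition}\label{prop:even}
For $m\geq1$, the map $M_{2m}'\to M_{2m}$ induces an isomorphism $K^M_m(R)/2\cong M_{2m}$.
\end{proposition}

\begin{proof}
The group $G_2=R^*\rtimes\Z/2$ has abelianisation $R^*/R^{*2}\times\Z/2$, and $G_1$ is generated by a reflection. This gives the case $m=1$.

Let $m\geq2$, and consider the spectral sequences of the filtered complexes $K_L(V_{2m})$ and $K(V_{2m})$. The first complex is acyclic, since appending $L$ to $\bU$ gives a contraction of $X_L(V_{2m})$. The second is acyclic below $2m$, and so in degrees $m$ and $m+1$. By Proposition \ref{prop:graded} and Corollary \ref{cor:Dj}, the $j$-th graded pieces are acyclic below $m+j$. Their homology groups in degree $m+j$ are $\mathcal D_j\otimes M'_{2m-2j}$ and $\mathcal D_j\otimes M_{2m-2j}$, where $\mathcal D_j=H_{2j}(D_j)$. The lowest rows of the two spectral sequences therefore give a commutative diagram with exact rows
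\begin{equation}\label{eq:rows}
\begin{tikzcd}
\mathcal D_2\otimes M'_{2m-4}\arrow{r}\arrow{d}&\mathcal D_1\otimes M'_{2m-2}\arrow{r}\arrow{d}&M'_{2m}\arrow{r}\arrow{d}&0\\
\mathcal D_2\otimes M_{2m-4}\arrow{r}&\mathcal D_1\otimes M_{2m-2}\arrow{r}&M_{2m}\arrow{r}&0.
\end{tikzcd}
\end{equation}
The left vertical map is surjective by Lemma \ref{lem:onto}. By induction, the middle one is reduction modulo $2$. Hence so is the right one.
\end{proof}

\subsection{Proof of homological stability}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $N=2n+1$ or $N=2n+2$, so that $\lceil N/2\rceil=n+1$. The groups $H_d(G_N,G_{N-1})$ vanish for $d\leq n$, and $H_{n+1}(G_N)\to H_{n+1}(G_N,G_{N-1})$ is surjective by Lemma \ref{lem:onto}. So $H_k(G_{N-1})\to H_k(G_N)$ is an isomorphism for $k\leq n$, and has cokernel $M_N$ for $k=n+1$. Composing the two steps proves the first statement. It also gives an exact sequence
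\[
M_{2n+1}\longrightarrow\mathcal C(R)\longrightarrow M_{2n+2}\longrightarrow0,
\]
where $\mathcal C(R)$ is the cokernel in the theorem.

The hyperbolic embedding of $GL_{n+1}$ induces a map
\[
K^M_{n+1}(R)=H_{n+1}(GL_{n+1})/H_{n+1}(GL_n)\longrightarrow\mathcal C(R).
\]
Conjugation by a reflection in the last hyperbolic plane inverts the last entry of a symbol, so this map factors through $K_{n+1}^M(R)/2$. By Proposition \ref{prop:even}, it splits the sequence. Thus $\mathcal C(R)\cong K^M_{n+1}(R)/2\oplus C_n(R)$, where $C_n(R)$ is the image of $M_{2n+1}$. By Lemma \ref{lem:onto}, this is a quotient of $K_n^M(R)/2$. The quotient map sends $\kappa$ to $\tilde\kappa\times[\tau]$, where $\tilde\kappa\in H_n(GL_n)$ lifts $\kappa$ and $\tau$ is a reflection in the last hyperbolic plane.

Finally, let $R=F$ be a field, and suppose that $\tilde\kappa\times[\tau]$ vanishes in $\mathcal C(F)$. Then it vanishes in $\mathcal C(F(t))$. Conjugation by the similitude $1\oplus t$ of $L\oplus L^\vee$ acts on $\mathcal C(F(t))$. It fixes $GL_n$ and sends $\tau$ to $\mathrm{diag}(t^{-1},t)\,\tau$. Subtracting, we find that $\tilde\kappa\times[t]$ vanishes in $\mathcal C(F(t))$. Hence $\kappa\cdot\{t\}=0$ in $K^M_{n+1}(F(t))/2$. The residue at $t=0$ \cite[Section 2]{Mil} now gives $\kappa=0$ in $K_n^M(F)/2$.
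\end{proof}

\section{Sharpness for $SO_{n,n}$, $EO_{n,n}$ and $\Spin_{n,n}$}

From now on, we write $\Lambda=\Z[1/2]$, and $\Lambda^-$ for $\Lambda$ with the orthogonal groups acting through the determinant. For $n\geq2$, we have the exact sequences \cite[Appendix A]{SS}
\begin{equation}\label{eq:spinor}
1\to\Z/2\to\Spin_{n,n}\to EO_{n,n}\to1,\qquad 1\to EO_{n,n}\to O_{n,n}\to R^*/R^{*2}\times\Z/2\to1,
\end{equation}
in which the last map is given by the spinor norm and the determinant. A group of exponent $2$ is a filtered union of finite $2$-groups, so taking its coinvariants is an exact functor on $\Lambda$-modules.

\begin{proof}[Proof of Theorem \ref{thm:SO}]
Shapiro's Lemma gives
\[
H_n(SO_{n,n},\Lambda)=H_n(G_{2n},\Lambda)\oplus H_n(G_{2n},\Lambda^-),
\]
compatibly with stabilisation. By Theorem \ref{thm:A}, stabilisation is injective on the first summand. For odd $N$, the central element $-1\in G_N$ acts as $-1$ on $\Lambda^-$, so $H_*(G_N,\Lambda^-)=0$. Stabilisation therefore kills the second summand, which moreover equals $H_n(G_{2n},G_{2n-1};\Lambda^-)$.

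To compute this group, we repeat the proof of Proposition \ref{prop:even} with coefficients in $\Lambda^-$, using Remark \ref{rem:twisted}. The determinant is trivial on $P_L$, so $M'_{2m}$ is replaced by $K^M_m(R)[1/2]$. The comparison map is now an isomorphism for $m=0$. It is also an isomorphism for $m=1$, because $H_1(G_2,\Lambda^-)=R^*\otimes\Lambda$. By diagram (\ref{eq:rows}) and induction, it is an isomorphism for all $m$. This proves the first statement.

By (\ref{eq:spinor}), the groups $\Spin_{n,n}$ and $EO_{n,n}$ have the same homology with coefficients in $\Lambda$, and its $R^*/R^{*2}$-coinvariants are the homology of $SO_{n,n}$. Localisation and these coinvariants are exact. So integral injectivity for any of the three families would imply injectivity for $SO_{n,n}$ with coefficients in $\Lambda$.
\end{proof}

\section{Homological stability for $O_{n,n}$ away from $2$}

In this section, all chains and all homology groups have coefficients in $\Lambda$. The complex $K(V_N)$ is acyclic below $N$, and its graded pieces are $D_j\otimes Y(V_{N-2j})$. To deduce that $Y(V_N)$ is highly acyclic, we must show that the lowest classes of the pieces with $j\geq1$ support no differentials. The new input is that $Y(V_1)\simeq C_*(\{\pm1\},1)$ is now acyclic.

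\subsection{Lifting cycles}

\begin{lemma}\label{lem:lift}
Let $2\leq2j<N$. Assume that $H_{2j}(K(V_{2j}))\to H_{2j}(\gr_jK(V_{2j}))$ is surjective, and that $Y(V_{N-2j})$ is acyclic below $e$. Then
\[
H_{2j+e}(F_jK(V_N))\longrightarrow H_{2j+e}(\gr_jK(V_N))
\]
is surjective.
\end{lemma}

\begin{proof}
Write $V_N=V_{2j}\perp W$ and $W=Rv\perp W'$, where $v$ has norm $1$. We identify $V_{2j}\perp Rv$ with $V_{2j+1}$. Inclusions and shuffle products give a commutative square
\[
\begin{tikzcd}
\gr_jK(V_{2j})\otimes C_*(O(W'))\arrow{r}\arrow{d}&\gr_jK(V_{2j+1})\otimes C_*(O(W'))\arrow{d}\\
\gr_jK(V_{2j})\otimes C_*(O(W))\arrow{r}&\gr_jK(V_N).
\end{tikzcd}
\]
We claim that it is homotopy cocartesian. Fix a maximal isotropic subspace $U\subset V_{2j}$. The maps $\pi$ for the four corners are compatible, so Proposition \ref{prop:graded}(1) identifies the square, up to quasi-isomorphism, with the tensor product of $D_j$ and
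\[
\begin{tikzcd}
C_*(O(W'))\arrow{r}\arrow{d}&C_*(O(Rv)\times O(W');T(Rv))\arrow{d}\\
C_*(O(W))\arrow{r}&C_*(O(W);T(W)).
\end{tikzcd}
\]
As $2$ is inverted, we may replace the top left corner by $C_*(O(Rv)\times O(W'))$. As in Proposition \ref{prop:collapse}, we may replace $T(W)$ by $T^1$. Up to a shift, the map of horizontal cofibres is then
\[
C_*(O(Rv)\times O(W');\Lambda[\{v,-v\}])\longrightarrow C_*(O(W);\Lambda[Q(W)]).
\]
By Shapiro's Lemma, both sides are quasi-isomorphic to $C_*(O(W'))$, compatibly with this map. This proves the claim.

The top right corner of the first square is acyclic, since $\gr_jK(V_{2j+1})\simeq D_j\otimes Y(V_1)$. So the double mapping cylinder of that square maps quasi-isomorphically both to $\gr_jK(V_N)$ and to $\gr_jK(V_{2j})\otimes C_*(O(W),O(W'))$. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
H_{2j+e}(\gr_jK(V_N))\cong H_{2j}(\gr_jK(V_{2j}))\otimes H_e(O(W),O(W')).
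\end{equation}

Take a class in each factor. By assumption, the first is represented by a cycle $\zeta$ of $K(V_{2j})$. Since $K(V_{2j+1})$ is acyclic below $2j+1$, we have $\zeta=d\eta$ for some $\eta\in K(V_{2j+1})=F_jK(V_{2j+1})$. The second class is represented by a chain $x\in C_e(O(W))$ with $dx\in C_{e-1}(O(W'))$. Then
\[
\zeta\times x-\eta\times dx
\]
is a cycle of $F_jK(V_N)$. Its image in $\gr_jK(V_N)$ comes from the cycle of the double mapping cylinder with components $\zeta\otimes x$, $\zeta\otimes dx$ and $\eta\otimes dx$, taken with suitable signs. Under (\ref{eq:kunneth}), it therefore corresponds to $[\zeta]\otimes[x]$. These classes generate.
\end{proof}

\begin{theorem}\label{thm:slope}
Let $r\geq1$, and assume that $H_{2j-1}(G_{2j},G_{2j-1};\Lambda)=0$ for $1\leq j<r$. Put
\[
f(2m)=2m-\lfloor m/r\rfloor,\qquad f(2m+1)=2m+1-\lfloor(m-1)/r\rfloor.
\]
Then $H_d(G_N,G_{N-1};\Lambda)=0$ for all $N\geq1$ and $d<f(N)$.
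\end{theorem}

\begin{proof}
We show by induction on $N$ that $Y(V_N)$ is acyclic below $f(N)$. This is clear for $N=0$ and $N=1$. Let $N\geq2$, and write $K=K(V_N)$ and $f=f(N)$. Then $f\leq N$, so $K$ is acyclic below $f$.

Whenever the terms are defined, we have
\[
f(M)\leq f(M-2)+2,\qquad f(M)=f(M-2r)+2r-1.
\]
By Proposition \ref{prop:graded}, Corollary \ref{cor:Dj} and induction, $\gr_jK$ is acyclic below $2j+f(N-2j)$ for $j\geq1$. This number is at least $f$, and it is at least $f+1$ if $j\geq r$. Hence $K/F_0K$ is acyclic below $f$. It follows that $Y(V_N)=F_0K$ is acyclic below $f-1$, and that there is an exact sequence
\begin{equation}\label{eq:last}
H_f(K)\longrightarrow H_f(K/F_0K)\longrightarrow H_{f-1}(Y(V_N))\longrightarrow0.
\end{equation}
If $N=2j$ with $j<r$, then $f=N$ and the last group vanishes by hypothesis. Assume that we are not in this case.

We claim that $H_f(F_jK)\to H_f(\gr_jK)$ is surjective for every $j\geq1$. The target is zero if $j\geq r$ or $2j>N$, so let $j<r$ and $2j<N$. By induction, $Y(V_{2i})$ is acyclic below $2i$ for all $i\leq j$. So all graded pieces of $F_{j-1}K(V_{2j})$ are acyclic below $2j$. Therefore $H_{2j}(K(V_{2j}))\to H_{2j}(\gr_jK(V_{2j}))$ is surjective. The claim now follows from Lemma \ref{lem:lift} with $e=f-2j$.

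By the claim, a class in $H_f(F_jK/F_0K)$ differs from the image of a class in $H_f(F_jK)$ by a class coming from $H_f(F_{j-1}K/F_0K)$. By induction on $j$, the first map in (\ref{eq:last}) is surjective. Hence $H_{f-1}(Y(V_N))=0$.
\end{proof}

\subsection{Computation in low rank, and proof of homological stability}

\begin{proposition}\label{prop:lowrank}
We have $H_1(G_2,G_1;\Lambda)=0$ and $H_3(G_4,G_3;\Lambda)=0$.
\end{proposition}

\begin{proof}
The first statement holds because the abelianisation of $G_2$ has exponent $2$.

For the second, identify $V_4$ with the space of $2\times2$ matrices, with the determinant as norm. Take $G_3$ to be the stabiliser of the identity matrix. The action $(g,h)\cdot x=gxh^{-1}$ defines a homomorphism $SL_2(R)\times SL_2(R)\to G_4$ with kernel $\{\pm1\}$. It sends the elementary matrices of the two factors to the elementary orthogonal matrices, so its image is $EO_{2,2}$. The intersection of this image with $G_3$ is the image of the diagonal copy of $SL_2(R)$.

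By (\ref{eq:spinor}), we have $G_4/EO_{2,2}\cong R^*/R^{*2}\times\Z/2$. This quotient is generated by the conjugations with $\mathrm{diag}(a,1)$ for $a\in R^*$, and by the map sending a matrix to its adjugate. All of these lie in $G_3$. The former act on both factors $SL_2(R)$ by conjugation, and the latter swaps the two factors.

Let $d=2$ or $d=3$. As $SL_2(R)$ is perfect, the K\"unneth formula gives $H_d(SL_2\times SL_2)=H_d(SL_2)\oplus H_d(SL_2)$. Taking coinvariants, we obtain
\[
H_d(G_3)\cong H_d(SL_2)_{R^*},\qquad H_d(G_4)\cong H_d(SL_2)_{R^*},
\]
where the second isomorphism adds the two components. The map $H_d(G_3)\to H_d(G_4)$ is induced by the diagonal. It is thus multiplication by $2$, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:lowrank}, Theorem \ref{thm:slope} applies with $r=3$. In this case,
\[
f(2n+2)\geq f(2n+1)=\lfloor5n/3\rfloor+2.
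\]
So the relative homology groups of $G_{2n}\subset G_{2n+1}$ and of $G_{2n+1}\subset G_{2n+2}$ vanish in degrees at most $\lfloor5n/3\rfloor+1$. The theorem follows from the long exact sequences of these two pairs.
\end{proof}

\begin{remark}
If $H_{2j-1}(G_{2j},G_{2j-1};\Lambda)=0$ for all $j$, then Theorem \ref{thm:slope} gives $H_d(G_N,G_{N-1};\Lambda)=0$ for all $d<N$. This is stability with slope $2$ for $O_{n,n}(R)$. We do not know whether the vanishing holds for $j\geq3$ and general $R$.

No larger slope is possible for $R=\mathbb R$. For odd $n$, consider the top Pontryagin class modulo $3$ of the first factor of the maximal compact subgroup $O(n+1)\times O(n+1)$ of $O_{n+1,n+1}(\mathbb R)$. It has degree $2n+2$ and vanishes on $O_{n,n}(\mathbb R)$, but it is non-zero on the finite subgroup $(\Z/3)^{(n+1)/2}\subset O(n+1)$. So the relative homology with coefficients in $\Lambda$ cannot vanish in all degrees up to $2n+2$.
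\end{remark}

\end{document}
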